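\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Radially distributed values and Schottky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Eremenko showed that the holomorphic functions in the unit disk
with zeros on one given ray and $1$-points on two others form a normal family in
the punctured disk, unless the rays are in one of two special positions.
We give a short proof of this theorem. It rests on a growth estimate which
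follows from Schottky's theorem and the mean value inequality.
\end{abstract}

\section{Introduction and results}
Confining the zeros and the $1$-points of an entire function to a few rays is a
severe restriction. (All rays in this paper start at the origin.)
Edrei~\cite{Edrei} proved that such a function has finite order. Combined with
earlier work of Biernacki~\cite{Biernacki} and Milloux~\cite{Milloux}, this
shows that an entire function with zeros on one ray and $1$-points on another
is a polynomial. Three rays were considered by Bergweiler, Eremenko and
Hinkkanen~\cite[Theorem~2]{BEH}.

\begin{thmx}\label{thmA}
Let $L_0$, $L_1$, $L_{-1}$ be distinct rays. If some non-constant entire
function has infinitely many zeros, all on $L_0$, and infinitely many
$1$-points, all on $L_1\cup L_{-1}$, then $L_1$ and $L_{-1}$ make the same
acute angle with~$L_0$.
\end{thmx}

In accordance with Bloch's principle, these results have counterparts for
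families of functions in the unit disk~$\D$. They are due to Bergweiler and
Eremenko, who treated two rays in~\cite[Theorem~1.1]{BE1} and three rays
in~\cite[Theorem~1.1]{BE2}. Our aim is a simple proof of the latter theorem,
which reads as follows. As usual, $\infty$ is admitted as a limit function.

\begin{theorem}\label{main}
Given distinct rays $L_0$, $L_1$, $L_{-1}$, denote by $\F$ the family of
holomorphic functions $f$ in $\D$ with $f^{-1}(0)\subset L_0$ and
$f^{-1}(1)\subset L_1\cup L_{-1}$. If $\F$ is not normal in
$\D\setminus\{0\}$, then
\[
\angle(L_{-1},L_1)=\pi
\quad\text{or}\quad
\angle(L_0,L_1)=\angle(L_0,L_{-1})<\pi/2 .
\]
\end{theorem}

The proof in~\cite{BE2} starts from a non-normal sequence $(f_k)$ and studies a
subharmonic limit of suitable multiples of $\log|f_k|$. Most of the work goes
into showing that this limit exists. It requires a description of non-normal
sequences of zero-free functions with $1$-points on a
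line~\cite[Theorem~1.3]{BE1}, obtained from a quantitative form of Zalcman's
lemma, and a refinement of this description~\cite[Proposition~1.1]{BE2}. These
are followed by an analysis of the level curves $|f_k|=1$ and a harmonic measure
estimate. We replace all of this by one inequality, for which it does not
matter which rays carry which value.

\begin{proposition}\label{prop}
Let $E$ be a finite union of at least two rays, and let $P$ consist of one point
from each component of $\D\setminus E$. For every $r\in(0,1)$ there is a
constant $C=C(E,P,r)$ with the following property. If $f$ is holomorphic in
$\D$ and omits $0$ and $1$ in $\D\setminus E$, then
\[
\max_{|z|\leq r}\log^+|f(z)|\leq C\,m(f),
\quad\text{where}\quad
m(f)=7+\max_{p\in P}\log^+|f(p)| .
\]
\end{proposition}

The closest earlier result appears to be~\cite[Lemma~2.3]{BE3}, an estimate of
this kind for zero-free functions with $1$-points on a line. There it is
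deduced, again by means of harmonic measure, from the two results of~\cite{BE1}
and~\cite{BE2} just mentioned. Our main observation is that it can be proved
first, and directly. Schottky's theorem shows that $\log^+|f|/m(f)$ grows at
most like the reciprocal of the distance to a ray, and for subharmonic
functions such a bound implies a uniform one.

The rest of the proof builds on the method of~\cite{BEH,BE2,BE3}. The joint use
of limits of $\log|f_k|$ and $\log|f_k-1|$ comes from~\cite[Lemma~1]{BEH}. The
reflection argument in Case~1 below has a parallel in~\cite[Section~2]{BE3}.
In Case~2, the expansion at the origin and its combination with the mean value
inequality follow~\cite[Lemma~2.5]{BE2}. Where that lemma appeals to the theory
of thin sets, we compare $f(z)$ with $\overline{f(\overline z)}$, a device used
for other purposes in~\cite{BEH,BE1}. No result of these papers is assumed.

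In particular, we also obtain a new proof of the theorem for two rays, which
asserts normality in $\D\setminus\{0\}$ when the zeros are on $L_0$ and the
$1$-points on $L_1$: just add a ray $L_{-1}$ in general position. Moreover,
Proposition~\ref{prop} yields the finiteness of the order in Edrei's theorem.
Applied to $f(4Rz)$, with $r=\frac12$ and $P$ on the circle $|z|=\frac14$, it
shows that the maximum modulus satisfies
$\log^+M(2R,f)\leq C(7+\log^+M(R,f))$ for all $R>0$.

\section{Preliminaries}
Besides basic function theory we use two classical results. The first is
Schottky's theorem, in the form given by Ahlfors~\cite[Theorem~B]{Ahlfors}.

\begin{lemma}\label{schottky}
If $g$ is holomorphic in $\D$ and omits $0$ and $1$, then
\[
\log|g(z)|\leq\frac{1+|z|}{1-|z|}\left(7+\log^+|g(0)|\right)
\quad\text{for } z\in\D .
\]
\end{lemma}

The second is the compactness theorem for subharmonic
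functions~\cite[Theorems~4.1.8 and~4.1.9]{Hor}.

\begin{lemma}\label{compact}
Let $(u_k)$ be a sequence of subharmonic functions in a domain which is locally
uniformly bounded above, and bounded below at one point. Then a subsequence
converges in $L^1_{\rm loc}$ to a subharmonic function.
\end{lemma}

Recall that for harmonic functions convergence in $L^1_{\rm loc}$ implies
locally uniform convergence, by the mean value property, and that two
subharmonic functions which agree almost everywhere are identical.

The third lemma is an easy special case of the $\log\log$ theorem of Carleman,
Levinson and Sj\"oberg; see~\cite{Rash} for its history. The proof is
Domar's argument~\cite{Domar}, with his iteration replaced by the familiar
choice of a point where a weighted maximum is attained. We write $D(a,\rho)$
for the disk $\{z\colon|z-a|<\rho\}$.

\begin{lemma}\label{domar}
Let $U\geq0$ be continuous and subharmonic in a neighborhood of the closure of
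$D(z_0,R)$. Suppose that $U(z)\leq A/\dist(z,L)$ in $D(z_0,R)\setminus L$, where
$L$ is a line and $A>0$. Then $U\leq 64A/R$ in $D(z_0,R/2)$.
\end{lemma}

\begin{proof}
Put $d(z)=R-|z-z_0|$, choose $a\in D(z_0,R)$ where $d(z)U(z)$ is maximal, and
let $\rho=d(a)/2$. In $D(a,\rho)$ we have $d\geq\rho$ and hence $U\leq2U(a)$.
The points of this disk within distance $\rho/8$ of $L$ form a set of area at
most $\rho^2/2$, which is less than a quarter of the area of the disk. At the
other points $U\leq8A/\rho$. Since $U(a)$ does not exceed the mean of $U$ over
$D(a,\rho)$, we get
\[
U(a)\leq\frac14\cdot2U(a)+\frac{8A}{\rho}.
\]
Thus $d(z)U(z)\leq2\rho\,U(a)\leq32A$ for all $z\in D(z_0,R)$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The function $U=\log^+|f|/m(f)$ is continuous and subharmonic in~$\D$. By the
maximum principle and the compactness of the circle $|z|=r$, it suffices to
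show that each point $z_0$ of this circle has a neighborhood in which $U$ is
bounded, with neighborhood and bound independent of~$f$.

Let $G$ be one of the sectors that make up $\D\setminus E$, and let $\phi_G$
map $G$ conformally onto $\D$, sending the point of $P\cap G$ to~$0$.
Lemma~\ref{schottky}, applied to $f\circ\phi_G^{-1}$, gives
\begin{equation}\label{sector}
U(z)\leq\frac{2}{1-|\phi_G(z)|}\quad\text{for } z\in G .
\end{equation}
This settles the case $z_0\notin E$. If $z_0\in E$, let $L$ be the line through
$0$ and $z_0$, and let $G$ be either of the two sectors adjacent to~$z_0$. By
the reflection principle, $\phi_G$ extends conformally to a neighborhood
of~$z_0$. There $1-|\phi_G|$ vanishes on $L$ and has non-zero gradient, so
$1-|\phi_G(z)|\geq c\dist(z,L)$ for some $c>0$ and all $z\in G$ near~$z_0$.
Hence \eqref{sector} yields $U(z)\leq A/\dist(z,L)$ in $D(z_0,R)\setminus L$,
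with $A$ and $R<1-r$ independent of~$f$. Now Lemma~\ref{domar} provides the
required bound.
\end{proof}

\section{Proof of Theorem~\ref{main}}
After a rotation, and an exchange of $L_1$ and $L_{-1}$ if necessary, the rays
$L_0$, $L_1$, $L_{-1}$ have arguments $0$, $\alpha$, $-\beta$, where $\alpha$,
$\beta$ and $\gamma=2\pi-\alpha-\beta$ are positive. With the notation
$\Sigma(s,t)=\{re^{i\theta}\colon0<r<1,\ s<\theta<t\}$, they divide $\D$ into
the sectors
\[
S^+=\Sigma(0,\alpha),\quad S=\Sigma(\alpha,\alpha+\gamma),\quad
S^-=\Sigma(-\beta,0).
\]
The functions in $\F$ omit $0$ in $\Omega=\Sigma(0,2\pi)$ and omit $1$ in
$T=\Sigma(-\beta,\alpha)$. Note that $\Omega\cup T=\D\setminus\{0\}$.

Let $(f_k)$ be a sequence in $\F$ of which no subsequence converges locally
uniformly in $\D\setminus\{0\}$. We have to show that
\begin{equation}\label{goal}
\gamma=\pi\quad\text{or}\quad\alpha=\beta<\pi/2 .
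\end{equation}
We will pass to subsequences without changing the notation.

Apply Proposition~\ref{prop} with $E=L_0\cup L_1\cup L_{-1}$ and any choice
of~$P$, and put $m_k=m(f_k)$. Then $m_k\to\infty$, since otherwise a subsequence
of $(f_k)$ would be locally bounded in~$\D$. We may thus assume that
$m_k=7+\log|f_k(p)|$ for a fixed $p\in P$. By the proposition, the subharmonic
functions
\[
u_k=\frac{\log|f_k|}{m_k}\quad\text{and}\quad v_k=\frac{\log|f_k-1|}{m_k}
\]
are locally uniformly bounded above in~$\D$. As $u_k(p)\to1$,
Lemma~\ref{compact} allows us to assume that $u_k\to u$ in $L^1_{\rm loc}(\D)$,
with $u$ subharmonic in~$\D$. In $\Omega$ the $u_k$ are harmonic. So there the
convergence is locally uniform, $u$ is harmonic, and $u(p)=1$. In particular,
$u$ does not vanish identically in any of $S^+$, $S$,~$S^-$.

By the theorems of Montel and Hurwitz we may assume that in each of these three
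sectors $f_k$ tends to $0$, to $\infty$, or to a zero-free holomorphic function.
Accordingly $u\leq0$, $u\geq0$ or $u\equiv0$ in the sector. The last
possibility has been excluded, so the maximum principle shows that in each
sector
\begin{equation}\label{signs}
\text{either}\quad f_k\to0\ \text{ and }\ u<0,
\qquad\text{or}\quad f_k\to\infty\ \text{ and }\ u>0 .
\end{equation}

\medskip
\noindent\emph{Case 1: $u>0$ in at least one of $S^+$ and $S^-$.}
The $v_k$ are harmonic in $T$, and by \eqref{signs} they tend to $\max\{u,0\}$
in $S^+\cup S^-$. By Lemma~\ref{compact} we may assume that they converge
locally uniformly in $T$ to a harmonic function~$v$. Since $v\geq0$ and
$v\not\equiv0$, we have $v>0$ in~$T$. Hence $f_k\to\infty$, and therefore
$u_k-v_k\to0$, locally uniformly in~$T$. Thus $u=v>0$ in $T$, and $u$ is
harmonic in $\Omega\cup T=\D\setminus\{0\}$.

If $u$ were positive in $S$ too, it would be positive throughout $\Omega$ by
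the minimum principle. Then $f_k\to\infty$ locally uniformly in $\Omega\cup T$,
contrary to the choice of $(f_k)$. So $u<0$ in $S$, and $u=0$ on
$L_{\pm1}\cap\Omega$ by continuity. The reflection principle, applied to
$u(e^{i\alpha+\zeta})$ in the half-plane $\re\zeta<0$, shows that
$t\mapsto u(\frac12e^{i(\alpha+t)})$ is an odd function on~$\R$. Its smallest
positive zero is $\gamma$ and its largest negative zero is $\gamma-2\pi$.
Hence $\gamma=\pi$.

\medskip
\noindent\emph{Case 2: $u<0$ in $S^+\cup S^-$.}
Then $p\in S$, so $u>0$ in~$S$. It follows that $u=0$ on $L_{\pm1}\cap\Omega$
and, by upper semicontinuity, that $u(0)\geq0$.

Put $\lambda=\pi/\gamma$. The function
$h(\zeta)=u(e^{i\alpha}\zeta^{1/\lambda})$ is positive and harmonic in the upper
half of $\D$, is bounded near $0$, and has boundary values $0$ on
$(-1,1)\setminus\{0\}$. Reflecting it and removing the singularity at $0$, we
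obtain a harmonic function $h(\zeta)=\sum_{n\geq1}c_n\im\zeta^n$ in $\D$, with
\[
c_1=\frac4\pi\int_0^\pi h\!\left(\tfrac12e^{it}\right)\sin t\,dt>0 .
\]
The equation $u(re^{i\theta})=h(r^\lambda e^{i\lambda(\theta-\alpha)})$ holds in
$S$ and thus, by the identity theorem, in all of~$\Omega$. Therefore
\begin{equation}\label{asym}
\lim_{r\to0}\frac{u(re^{i\theta})}{c_1r^\lambda}
=\sin\bigl(\lambda(\theta-\alpha)\bigr)
\quad\text{uniformly for } 0<\theta<2\pi .
\end{equation}

Let $a=\lambda\alpha$ and $b=\lambda\beta$. As $\theta$ increases from $0$ to
$2\pi$, the variable $t=\lambda(\theta-\alpha)$ increases from $-a$ to $\pi+b$.
Since $u<0$ in $S^\pm$, we see from \eqref{asym} that $\sin t\leq0$ on $(-a,0)$
and on $(\pi,\pi+b)$. Thus $a,b\in(0,\pi]$. Moreover, the mean of $u$ over the
circle $|z|=r$ is at least $u(0)\geq0$, so \eqref{asym} gives
\[
0\leq\int_{-a}^{\pi+b}\sin t\,dt=\cos a-\cos(\pi-b).
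\]
Hence $a+b\leq\pi$. As $a+b=(2\lambda-1)\pi$, this means that $\lambda\leq1$.
If $\lambda=1$, then $\gamma=\pi$ and we are done. So let $\lambda<1$, that is,
$a+b<\pi$.

Because the zeros of $f_k$ are real, $f_k(z)/\overline{f_k(\overline z)}$
extends to a zero-free holomorphic function in~$\D$. Consequently
$u_k(z)-u_k(\overline z)$ extends to a harmonic function in $\D$, which vanishes
on the real axis. These functions converge in $L^1_{\rm loc}(\D)$, and hence
locally uniformly. Their limit is harmonic in $\D$, vanishes at $0$, and equals
$u(z)-u(\overline z)$ in~$\Omega$. Thus, for $0<\theta<2\pi$,
\[
u(re^{i\theta})-u(re^{i(2\pi-\theta)})=O(r)=o(r^\lambda)
\quad\text{as } r\to0 .
\]
So the right side of \eqref{asym} takes the same value at $\theta$ and at
$2\pi-\theta$. Letting $\theta\to0$ we obtain $\sin a=\sin b$, and since
$a+b<\pi$ this forces $a=b$. Hence $\alpha=\beta=\pi-\gamma/2$, which is less
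than $\pi/2$ because $\gamma=\pi/\lambda>\pi$. This proves~\eqref{goal}.\qed

\end{document}
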